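\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\prp}[1]{(\mathrm{P}_{#1})}

\begin{document}

\title[Rationally simply connected weighted complete intersections]{A classification of rationally simply connected weighted complete intersections}
\author{Claude}
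\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is rationally simply connected if, in every degree at least two, its rational curves through two general points form a rationally connected family. We determine which smooth, complex, weighted complete intersections of dimension at least three have this property. They are those with nonnegative second Chern character, together with the intersections of two quadrics in $\PP^6$. No condition is imposed on the weights or on the index, and the equations are not assumed to be general. In all other cases the property fails for conics or for cubics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the function field $K$ of a complex curve, rational points are governed by rational curves. A smooth, projective, rationally connected variety $X$ over $K$ has a $K$-point by \cite{GHS}. To compare two such points, one would like to apply the same theorem to a space of rational curves joining them. This leads to \emph{rational simple connectedness}, the requirement that in each degree $l\geq 2$ the rational curves through two general points be parametrized by a rationally connected variety (Definition \ref{RSC}). It implies weak approximation \cite{Has} and the triviality of $R$-equivalence \cite{Pir}.

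De Jong and Starr \cite{dJS} established this property for complete intersections in $\PP^n$ with $\sum d_j^2\leq n+1$; see also \cite{DeL}. Minoccheri \cite[Theorem 1.2]{Min} extended their result to smooth complete intersections $X_{d_1,\dots,d_c}\subset\PP(e_0,\dots,e_n)$ of dimension at least $3$. His hypotheses are that three of the weights equal $1$, that the index is at least $3$, and that $X$ is $2$-Fano, in the sense that
\[
\delta:=\sum e_i^2-\sum d_j^2
\]
is nonnegative. Here $ch_2(X)=\frac{\delta}{2}c_1(\OO_X(1))^2$. The sign of $ch_2$ does not decide the question for Fano varieties in general: the quintic del Pezzo threefold is not $2$-Fano, but its curves of large degree through two general points form rationally connected families \cite{FGP}. Further examples with this property are the smooth projective horospherical varieties of Picard number one \cite{Zhu}.

For weighted complete intersections we give a necessary and sufficient condition.

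\begin{thm}\label{main}
Let $X=X_{d_1,\dots,d_c}\subset\PP_\CC(e_0,\dots,e_n)$ be a smooth weighted complete intersection of dimension at least $3$. The following are equivalent:
\begin{enumerate}
\item $X$ is rationally simply connected;
\item the condition defining rational simple connectedness holds in degrees $2$ and $3$;
\item either $d_1^2+\dots+d_c^2\leq e_0^2+\dots+e_n^2$, or $X$ is isomorphic to an intersection of two quadrics in $\PP^6$.
\end{enumerate}
\end{thm}

Thus the hypotheses of \cite{Min} on the weights and on the index can be removed, as was expected there. The quadratic bound, on the other hand, cannot be relaxed for any smooth $X$ outside one family. This converse is the main point of the paper. For $\delta\leq-2$ it is detected by conics. For $\delta=-1$ the conics through two general points still form a Fano variety, and we show instead that the space of cubics through two general points carries a holomorphic form of top degree, unless $X$ is the exceptional fourfold.

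For example, let $n\geq4$. A smooth hypersurface of degree $d$ in $\PP^n$ is rationally simply connected if and only if $d^2\leq n+1$. A smooth cyclic cover of $\PP^{n-1}$ of degree $k\geq2$, branched along a hypersurface of degree $ke$, is rationally simply connected if and only if $n\geq(k^2-1)e^2$.

Our description of conics also shows that the conclusions of \cite{Pir} and \cite[Corollary 1.3]{Min} on $R$-equivalence and zero cycles hold one step beyond the quadratic bound.

\begin{cor}\label{arith}
Let $X=X_{d_1,\dots,d_c}\subset\PP_K(e_0,\dots,e_n)$ be a smooth weighted complete intersection of dimension at least $3$ with $\sum d_j^2\leq1+\sum e_i^2$. Then $X(K)/R$ has one element, and $\deg:CH_0(X)\to\mathbb{Z}$ is bijective.
\end{cor}

We use the definition of \cite{Min}, which involves all degrees $l\geq2$. Other authors ask only for all sufficiently large $l$. The varieties in (3) have this weaker property too, but we do not determine whether there are others: our obstructions are in degrees $2$ and $3$.

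The paper is organized as follows. Section 2 contains numerical inequalities and generalities on quasi-maps.

In section 3 we bound the dimension of families of non-free lines. We deduce that the spaces of rational curves are irreducible when $\delta\geq-1$, and that the space of lines has rational singularities in the case needed later. Irreducibility in ordinary projective space is studied in \cite{HRS} and \cite{BVY}, among others; as in \cite{HRS}, we reduce it to a statement on lines.

In section 4 we write the space of conics through two general points as a weighted complete intersection, and treat $\delta\leq-2$. For complete intersections of low degree in $\PP^n$, a description of this kind is due to Pan \cite{Pan}.

In section 5 we treat $\delta=-1$, using a space of two-pointed quasi-maps of the type constructed in \cite{CK}. Combining a canonical class computation (compare \cite{dJS2}) with control of singularities is the method used by Starr \cite{Sta} for general hypersurfaces. Here the singularities have to be controlled for every smooth $X$.

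In section 6 we prove that the varieties in (3) are rationally simply connected. For $\delta\geq0$ we give a short, complete version of the argument with twisting surfaces of \cite{dJS} and \cite{Min}. The exceptional fourfold, whose lines through a general point form an elliptic curve, needs a different construction.

\section{Preliminaries}

\subsection{Arithmetic notions}
Let $K=\CC(B)$, with $B$ a smooth, connected, projective curve. $R$-equivalence is the equivalence relation on $X(K)$ generated by $f(0)\sim f(\infty)$ for all $K$-morphisms $f:\PP^1_K\to X$. Equivalent points have the same class in $CH_0(X)$. Except in the proof of Corollary \ref{arith}, we work over $\CC$.

\subsection{Weighted projective spaces and complete intersections}
Let $\Gm$ act on $\Aff^{n+1}$ by $\lambda\cdot x=(\lambda^{e_i}x_i)_i$. Let $\hX\subset\Aff^{n+1}$ be defined by a regular sequence $F_1,\dots,F_c$ of weighted forms of degrees $d_1,\dots,d_c$, and let $X=(\hX\setminus0)/\Gm$. As in \cite{Mor} and \cite{Min}, $X$ is a \emph{smooth weighted complete intersection} if it is nonsingular and lies in the weak projective space. Equivalently, at each point of $\hX\setminus0$ the stabilizer in $\Gm$ is trivial and the $dF_j$ are linearly independent. Then $\OO_X(1)$ is an ample line bundle, and $\omega_X=\OO_X(-\iota)$, where $\iota=\sum e_i-\sum d_j$ is the \emph{index}. If $\dim X\geq3$, then $\OO_X(1)$ generates the Picard group \cite{Mor}.

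From now on $X$ is a smooth weighted complete intersection of dimension $m=n-c\geq3$. An equation with a linear term can be used to eliminate a variable, without changing $\hX$, $\iota$ or $\delta$. We therefore assume that no $F_j$ has a linear term, and put
\[
\kappa=m+1-\iota,\qquad \sigma=\sum_j(d_j-1),\qquad r=\frac{\iota+\delta}{2}=\sum_i\binom{e_i+1}{2}-\sum_j\binom{d_j+1}{2}.
\]
As in \cite{PST}, we compare the numbers of degrees and of weights divisible by a given integer. For $k\geq2$, let
\[
n_k=\#\{j: k\mid d_j\}-\#\{i: k\mid e_i\}.
\]

\begin{lem}\label{num}
\begin{enumerate}
\item We have $n_k\geq0$ and $\kappa=\sum_{k\geq2}n_k\varphi(k)$, where $\varphi$ is Euler's function. If $\kappa=0$, then $X=\PP^m$.
\item We have $\iota-\delta\geq2\kappa$ and $\iota-\delta\geq2\sigma$. The second inequality is strict unless all weights are $1$ and all degrees are $2$.
\item If $\delta\geq-1$, then $\iota\geq3$, $\iota>\kappa$ and $2\iota\geq m+\sigma$.
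\item If $\delta=-1$, then $\iota\geq5$ or $X$ is an intersection of two quadrics in $\PP^6$.
\end{enumerate}
\end{lem}

\begin{proof}
The subspace of $\Aff^{n+1}$ fixed by the $k$-th roots of unity meets $\hX$ only at $0$. The form $F_j$ vanishes identically on it unless $k\mid d_j$ and $d_j\neq k$. Hence
\begin{equation}\label{nk}
n_k\geq\#\{j:d_j=k\}.
\end{equation}
In particular, if $n_k=0$ for all $k\geq3$, then all degrees are $2$, all weights are $1$, and $c=n_2$.

Let $J(k)=k^2\prod_{p\mid k}(1-p^{-2})$, the product being over primes. The identities $d=\sum_{k\mid d}\varphi(k)$ and $d^2=\sum_{k\mid d}J(k)$ give
\[
\kappa=\sum_{k\geq2}n_k\varphi(k),\qquad \iota-\delta=\sum_{k\geq2}n_k\bigl(J(k)-\varphi(k)\bigr).
\]
This proves (1). Since $J(k)/\varphi(k)=k\prod_{p\mid k}(1+p^{-1})\geq k+1$, the difference $J(k)-\varphi(k)$ is at least $2k$ for $k\geq3$. It equals $2$ for $k=2$. Both $\kappa$ and, by \eqref{nk}, $\sigma$ are at most $\sum n_k(k-1)$, and (2) follows.

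If $\delta\geq-1$, then $\iota+1\geq2\kappa$ and $\iota+1\geq\kappa+\sigma$. Together with $\iota+\kappa=m+1\geq4$, this gives (3). If $\delta=-1$, then $\iota$ is odd. If moreover $\iota=3$, then $\iota-\delta=4$, which forces $n_2=2$ and $n_k=0$ for $k\geq3$.
\end{proof}

\subsection{Stable maps, quasi-maps and Rational Simple Connectedness}
Let $\Mor_l$ be the space of morphisms $\PP^1\to X$ of degree $l$ with respect to $\OO_X(1)$. Those of degree $1$ are called \emph{lines}. Let $\MM_{0,2}(X,l)$ be the coarse moduli space of two-pointed stable maps of genus $0$ and degree $l$, with its evaluation $\ev$ to $X^2$.

\begin{defin}\label{RSC}
We say that $\prp{l}$ holds if $\MM_{0,2}(X,l)$ has an irreducible component, whose general member has smooth domain, on which $\ev$ is dominant with rationally connected general fiber. We call $X$ \emph{rationally simply connected} if $\prp{l}$ holds for all $l\geq2$.
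\end{defin}

In \cite[\S2.3]{Min} the component is also required to be canonically defined. This makes no difference to Theorem \ref{main}, since for the varieties in (3) only one component contains maps with smooth domain (Theorem \ref{irred}).

A variety is called rationally connected if it is irreducible and a smooth projective model of it is rationally connected. We use the following standard facts.
\begin{itemize}
\item A map $f:\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. Every map of given degree through a general point is free \cite[II.3]{Kol}.
\item Smooth Fano varieties are rationally connected \cite[V.2]{Kol}. A variety dominating a rationally connected variety with rationally connected general fiber is rationally connected, and the base of the maximal rationally connected (MRC) fibration is not uniruled \cite{GHS}.
\item On an irreducible projective variety of dimension $N$, the common zero locus of fewer than $N$ sections of ample line bundles is connected (apply \cite[Proposition 3.1]{Min} to the normalization).
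\item An integral Cohen--Macaulay variety $P$, with resolution $\rho:\widetilde P\to P$, has rational singularities exactly where $\rho_*\omega_{\widetilde P}=\omega_P$ \cite[\S5.1]{KM}.
\item For a flat morphism to a smooth variety, the points at which the fiber has a rational singularity form an open set, along which the total space has rational singularities \cite{Elk}.
\end{itemize}

Let $C$ be a connected nodal curve of genus $0$, and $L$ a line bundle of total degree $l$ whose degree on each component is nonnegative. The scheme of \emph{quasi-maps} is
\[
Q(C,L)=\Bigl\{x\in\bigoplus_iH^0(C,L^{e_i}) : F_j(x)=0\text{ in }H^0(C,L^{d_j})\text{ for all }j\Bigr\}.
\]
Counting equations, each component has dimension at least $l\iota+m+1$, the \emph{expected dimension}. A \emph{base point} of $x$ is a common zero of the $x_i$. The $\Gm$-orbits of quasi-maps without base points correspond to the morphisms $f:C\to X$ with $f^*\OO_X(1)\simeq L$. For such an $x$, the kernel $\hT_x$ of the surjection $dF:\bigoplus L^{e_i}\to\bigoplus L^{d_j}$ is an extension
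\[
0\to\OO_C\to\hT_x\to f^*T_X\to0.
\]
The Jacobian matrix of the equations of $Q(C,L)$ at $x$ has kernel $H^0(\hT_x)$ and cokernel $H^1(\hT_x)$. So if $f$ is free on every component, then $Q(C,L)$ is smooth of the expected dimension at $x$, and evaluation $Q(C,L)\to\hX$ at any smooth point of $C$ (where we trivialize $L$) is smooth at $x$.

Suppose that $x$ has finitely many base points, none of them a node. Since $\hX\setminus0$ is a $\Gm$-torsor over the proper variety $X$, we can write $x=g\cdot x'$, where $g$ is a section of a line bundle and $x'$ has no base points.

\section{The space of pointed lines}

Let $V_e$ be the space of binary forms of degree $e$ in $s,t$, and let $Q_1=Q(\PP^1,\OO(1))$. We write its elements as
\[
x_i=\sum_{k=0}^{e_i}u_{ik}s^{e_i-k}t^k,\qquad u=(u_{ik})_{k\geq1},
\]
and put $\ev_0(x)=x(1,0)$ and $\ev_\infty(x)=x(0,1)$. An element of $Q_1$ is either a line or \emph{degenerate}, that is, equal to $g\cdot\hat p$ with $g\in V_1$ and $\hat p\in\hX$. The group $\GL_2$ acts on $Q_1$. The morphism $(\ev_0,\ev_\infty):Q_1\to\hX^2$ is finite, because it is a homogeneous map of cones and only the vertex maps to the vertex.

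The following description is the one used in \cite[\S3]{Min}. It applies in any positive dimension.

\begin{lem}\label{lines}
The pointed lines through a general $p\in X$ are parametrized by a smooth weighted complete intersection $\mathcal F_p$ of dimension $\iota-2$ and index $r-1$, which is empty if and only if $\iota<2$. In particular, if $\kappa>0$, no line joins two general points.
\end{lem}

\begin{proof}
Lift $p$ to $\hat p\in\hX$. The fiber $\ev_0^{-1}(\hat p)$ has coordinates $u_{ik}$ of weight $k\geq1$, and equations of weights $1,\dots,d_j$ for each $j$. Choose $i$ with $\hat p_i\neq0$. The substitution $s\mapsto s+bt$ adds $be_i\hat p_i$ to $u_{i1}$, so the fiber is the product of $\Aff^1$ with the cone $\{u_{i1}=0\}$. The nonzero points of this cone are free lines, so it is smooth of dimension $\iota-1$ away from the vertex. The action of $\Gm$ is free there, since a line is birational onto its image. Its quotient is $\mathcal F_p$. The lines through $p$ sweep out a set of dimension at most $\iota-1=m-\kappa$.
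\end{proof}

For a line $x$, the dual of $H^1(\hT_x(-1))$ is the space of $\beta=(\beta_j)\in\bigoplus_jV_{d_j-1}^*$ such that
\begin{equation}\label{beta}
\sum_j\beta_j\bigl(g\,\partial_iF_j(x)\bigr)=0\qquad\text{for all $i$ and all $g\in V_{e_i-1}$}.
\end{equation}
It is nonzero exactly when $x$ is not free. Put $\beta_{jk}=\beta_j(s^{d_j-k}t^{k-1})$ for $1\leq k\leq d_j$, and
\[
\pi(\beta)=(\beta_{jk})_{k<d_j}\in\CC^\sigma.
\]

\begin{prop}\label{nonfree}
Let $W\subset Q_1$ be a closed, irreducible, $\GL_2$-invariant subset whose general element $x$ is a line with $h:=h^1(\hT_x(-1))>0$. Then
\[
\dim W-\dim\ev_0(W)+h\leq\sigma+1.
\]
If equality holds, then $\pi(\beta)$ is a general point of $\CC^\sigma$ for general $x\in W$ and a general solution $\beta$ of \eqref{beta}.
\end{prop}

\begin{proof}
The solutions of \eqref{beta} form a vector bundle of rank $h$ over a dense open subset of $W$. Its closure $\mathcal B\subset W\times\bigoplus V_{d_j-1}^*$ is irreducible and $\GL_2$-invariant. Among the $j$ for which $\beta_j$ is not identically zero on $\mathcal B$, choose $j_0$ with $d:=d_{j_0}$ maximal. Powers of linear forms span $V_{d-1}$, so by invariance $\beta_{j_0d}$ is not identically zero on $\mathcal B$.

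Let $\Gamma$ be an irreducible component of the fiber of $\mathcal B$ over a general $\hat p\in\ev_0(W)$. Its dimension is the left side of our inequality, its coordinates are $(u,\beta)$, and neither $u$ nor $\beta_{j_0d}$ vanishes identically on it. It is stable under the torus action
\[
(u_{ik},\beta_{jk})\mapsto(\lambda^ku_{ik},\ \mu\lambda^{-k}\beta_{jk}).
\]
Taking $\mu=\lambda^{d+1}$ gives positive weight to all coordinates which are nonzero on $\Gamma$. So $\Gamma$ is the cone over an irreducible projective variety $\PP\Gamma$.

We claim that the locus $\pi(\beta)=0$ in $\PP\Gamma$ is disconnected. Suppose that $\pi(\beta)=0$ and $\beta\neq0$. With $g=t^{e_i-1}$, equation \eqref{beta} says that $\sum_j\beta_{jd_j}dF_j$ vanishes at $\ev_\infty(x)\in\hX$. By smoothness, $\ev_\infty(x)=0$. Hence $x=s\cdot\hat p$, that is, $u=0$. The locus is thus covered by the disjoint closed sets $\{\beta=0\}$ and $\{u=0\}$. It meets the first, as we see by letting $\mu\to0$ with $\lambda=1$. It meets the second, as we see by letting $\lambda\to0$ with $\mu=\lambda^d$: in this limit only the $\beta_{jd}$ with $d_j=d$ survive. This proves the claim.

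Let $\tau\leq\sigma$ be the dimension of the cone $\overline{\pi(\Gamma)}$. Its vertex is the zero set of $\tau$ weighted forms, and their pullbacks cut out a disconnected subset of $\PP\Gamma$. Therefore $\dim\Gamma-1\leq\tau$, which gives both assertions.
\end{proof}

\begin{thm}\label{irred}
Assume $\delta\geq-1$. Then $Q_1$ is an integral complete intersection of the expected dimension. For every $l\geq1$, the space $\Mor_l$ is irreducible of dimension $l\iota+m$, and its general member is free.
\end{thm}

\begin{proof}
Let $W\subset Q_1$ be closed and irreducible, and let $y$ and $y'$ be the dimensions of its images under $\ev_0$ and $\ev_\infty$. We claim that
\begin{equation}\label{half}
2\dim W\leq2\iota+y+y',
\end{equation}
and that, if equality holds and $y=m+1$, then $y'=m+1$ and the general $x\in W$ is a free line. There are three cases; we use Lemma \ref{num}(3) in the last two.

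If $x$ is a free line, then $\dim W\leq\iota+\min(y,y')$, which suffices.

If $x$ is a non-free line, then $W$ lies in a component of the closure of the locus of non-free lines. That component is $\GL_2$-invariant and does not dominate $\hX$. So $y\leq m$, and Proposition \ref{nonfree} gives $\dim W\leq m+\sigma\leq2\iota$. Also $\dim W\leq y+y'$ by finiteness of $(\ev_0,\ev_\infty)$. Adding gives \eqref{half}.

If $x$ is degenerate, then \eqref{half} is strict. Indeed, if both evaluations of $x$ are nonzero, then $\dim W\leq1+\min(y,y')$. Otherwise $\dim W=y+y'\leq m+1<2\iota$.

Now let $C$ be a chain of $l$ copies of $\PP^1$, with $L$ of degree $1$ on each. Then $Q(C,L)=Q_1\times_{\hX}\dots\times_{\hX}Q_1$. Let $Z$ be an irreducible component, $W_1,\dots,W_l$ the closures of its images in the factors, and $y_0,\dots,y_l$ the dimensions of its images under the successive evaluations. By \eqref{half},
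\[
l\iota+m+1\leq\dim Z\leq\sum_{a=1}^l\dim W_a-\sum_{a=1}^{l-1}y_a\leq l\iota+\frac{y_0+y_l}{2}\leq l\iota+m+1.
\]
So equality holds throughout and $y_0=m+1$. By the claim and induction along the chain, the general point of $Z$ is a chain of free lines. Such chains form a smooth irreducible variety: on free lines both evaluations are smooth, and their general fibers are irreducible by Lemma \ref{lines}, as $\iota\geq3$. Thus $Q(C,L)$ is an irreducible, generically reduced complete intersection, and so it is integral.

Deform $(C,L)$ to $(\PP^1,\OO(l))$. Near the special fiber, the projectivizations of the cones of quasi-maps have the expected dimension, so they form a flat projective family. The special fiber is integral, hence so is the general one. Therefore $\Mor_l$ is irreducible of dimension $l\iota+m$. It contains the $l$-fold covers of free lines, which are free.
\end{proof}

\begin{thm}\label{ratsing}
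Assume $\delta=-1$ and $\iota\geq5$. Then $Q_1\setminus0$ has rational singularities.
\end{thm}

\begin{proof}
Here $r=(\iota-1)/2\geq2$. By Lemma \ref{num}(2) we have $r\geq\sigma-1$, with equality only for intersections of quadrics in $\PP^n$. Suppose that the locus $N\subset Q_1\setminus0$ of non-rational singularities is nonempty. It is $\GL_2$-invariant.

We first show that $N$ is large. Choose an affine open $U\subset\hX\setminus0$ meeting $\ev_0(N)$, with $\omega_U$ trivial, and let
\[
P=\{x\in Q_1:\ev_0(x)\in U,\ u\neq0\}/\Gm,
\]
where $\Gm$ rescales $t$. This action is free. By Theorem \ref{irred}, $P$ is an integral complete intersection in a weighted projective space over $U$. The sum of the weights exceeds the sum of the degrees by $r$. So $\omega_P=\OO_P(-r)$, and the Koszul resolution shows that $\omega_P(k)$ has no cohomology for $1\leq k\leq r-1$.

Let $\rho:\widetilde P\to P$ be a resolution, and let $\mathcal G=\omega_P/\rho_*\omega_{\widetilde P}$. The support of $\mathcal G$ is the image of $N$ in $P$; by invariance, it maps onto $\ev_0(N)\cap U$. By the vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg, $(\rho_*\omega_{\widetilde P})(k)$ has no higher cohomology for $k\geq1$. For $1\leq k\leq r-1$ it has no sections either, being a subsheaf of $\omega_P(k)$. Hence $\mathcal G(k)$ has no cohomology for these $k$. If $\eta$ is a generic point of $\ev_0(N)\cap U$, then
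\[
k\mapsto\sum_i(-1)^i\operatorname{length}_{\OO_{U,\eta}}H^i(P,\mathcal G(k))_\eta
\]
is a nonzero polynomial, whose degree is the dimension of the fiber of the support of $\mathcal G$ over $\eta$. It has $r-1$ distinct roots. Consequently $\overline N$ has a component $W$ with
\[
\dim W-\dim\ev_0(W)\geq r.
\]

Since $r\geq2$, the general $x\in W$ is not degenerate. It is a singular point of $Q_1$, so $H^1(\hT_x)\neq0$, and therefore $h=h^1(\hT_x(-1))\geq2$. Proposition \ref{nonfree} gives $r\leq\sigma-1$. Thus equality holds in that proposition, $h=2$, and $X$ is an intersection of $c$ quadrics, with $n+1=4c-1$ and $\iota=2c-1$.

It remains to exclude this case. For general $(x,\beta)$, the vector $\pi(\beta)=(\beta_j(s))_j$ is general. So the quadratic form $G=\sum\beta_j(s)F_j$ is nondegenerate, by Bertini's theorem and the smoothness of $X$. The only negative summand of $\hT_x$ is one copy of $\OO(-2)$. Hence $H^1(\hT_x)^*$ is spanned by one element $\alpha=(\alpha_j)\in(V_2^*)^c$, and $\beta=\alpha(g\,\cdot)$ for some $g\in V_1$. Near $x$, the scheme $Q_1$ is therefore a hypersurface in a smooth variety with tangent space $H^0(\hT_x)$, and the quadratic term of its equation is
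\[
v\mapsto\sum_j\alpha_j(F_j(v)).
\]
The space $A=H^0(\hT_x(-1))\subset\CC^{n+1}$ has dimension $\iota+h=2c+1$. On $sA\times gA$, the bilinear form associated with the quadratic term is that of $G|_A$. Its rank is at least $2(2c+1)-(4c-1)=3$. So the singularity is the total space of a deformation of an ordinary double point of a surface, and it is rational. This contradicts $x\in N$.
\end{proof}

\section{The space of 2-pointed conics}

Consider the plane conics $C_z=\{T_0T_2=zT_1^2\}$, for $z\in\Aff^1$, with the line bundle $L=\OO(1)$ and the marked points $p_1=(1,0,0)$ and $p_2=(0,0,1)$. The monomials of degree $e$ not divisible by $T_0T_2$ form a basis of $H^0(C_z,L^e)$ for every $z$. Let $\mathcal A_2\to\Aff^1$ be the family of the schemes $Q(C_z,L)$. Let $A_2$ be the fiber of the evaluation $\mathcal A_2\to\hX^2$ over lifts $(\hat p,\hat q)$ of two points $p,q\in X$.

We give $z$ weight $2$, and we give the coefficient of a monomial the exponent of $T_1$ as its weight. Apart from $T_0^e$ and $T_2^e$, the basis in degree $e$ contributes the weights
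\[
1,1,2,2,\dots,e-1,e-1,e.
\]
These $2e-1$ numbers have sum $e^2$ and product $e!\,(e-1)!$. Thus $A_2$ is a weighted cone. Its variables are $z$ and one such list for each $e_i$, and its equations are one such list for each $d_j$. Let $Y_{p,q}=(A_2\setminus0)/\Gm$.

\begin{prop}\label{conics}
Assume $\kappa>0$, and let $(p,q)$ be general. Then $Y_{p,q}$ is a smooth weighted complete intersection of dimension $\iota-\kappa$ (empty if this is negative) and index $\delta+2$, on which $z=0$ is a smooth divisor. It maps bijectively to the fiber of $\MM_{0,2}(X,2)$ over $(p,q)$. Every map $f:C\to X$ in this fiber is free on each component and satisfies $H^1(C,f^*T_X(-p_1-p_2))=0$.
\end{prop}

\begin{proof}
No curve of degree at most $1$ joins $p$ to $q$. So if $x\in A_2$ has a base point, then $z=0$ and $x$ vanishes at the node. In that case the restrictions of $x$ to the two components are $T_0\cdot\hat p$ and $T_2\cdot\hat q$, and $x$ is the vertex of $A_2$. For the same reason, every stable map in the fiber has some $C_z$ as its domain, and has no automorphisms. Hence $\Gm$ acts freely on $A_2\setminus0$, and its orbits correspond to these stable maps.

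Each component of such a map passes through $p$ or $q$, so it is free. Therefore $A_2\setminus0$ lies in the open subset of $\mathcal A_2$ of maps with free components, which is smooth over $\Aff^1$ of the expected dimension. Apply generic smoothness to the evaluation on this open set, and on its fibers over $z=0$ and $z=1$. This gives the smoothness assertions and the vanishing of $H^1$. The dimension $2\iota-(m+1)=\iota-\kappa$ and the index are read off from the weights.
\end{proof}

\begin{prop}\label{degtwo}
Property $\prp{2}$ holds if and only if $\delta\geq-1$.
\end{prop}

\begin{proof}
We may assume that $X\neq\PP^m$, so that $\kappa>0$. If $\iota>\kappa$, then $Y_{p,q}$ is connected of positive dimension. It is Fano if $\delta\geq-1$, and otherwise it has nef canonical class and is not uniruled. If $\iota\leq\kappa$, then $\delta\leq-2$ by Lemma \ref{num}, and we must show that $\prp{2}$ fails. This is clear for $\iota<\kappa$.

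Let $\iota=\kappa$, so that $\kappa\geq2$. By B\'ezout's theorem, the number $\nu$ of points of $Y_{p,q}$ satisfies
\[
2\nu=\prod_jd_j!\,(d_j-1)!\Big/\prod_ie_i!\,(e_i-1)!.
\]
The exponent of a prime $\ell$ in $d!\,(d-1)!$ is $\sum_{a\geq1}\bigl(\lfloor d/\ell^a\rfloor+\lfloor(d-1)/\ell^a\rfloor\bigr)$. The two terms count the elements of $\frac1d\mathbb Z$ in $(0,\ell^{-a}]$ and in $(0,\ell^{-a})$. Sorting these fractions by their exact denominators, we get $d!\,(d-1)!=\prod_{k\mid d}\gamma_k$ for positive integers $\gamma_k$ independent of $d$. Here $\gamma_1=1$, and the fraction $1/k$ shows that $k\mid\gamma_k$. Since $\sum n_k\varphi(k)\geq2$, we obtain
\[
2\nu=\prod_{k\geq2}\gamma_k^{n_k}\geq\prod_{k\geq2}k^{n_k}>2.
\]

So there are at least two conics through $p$ and $q$. They are irreducible and very free by Proposition \ref{conics}. They are general members of their families, hence embedded \cite[II.3.14]{Kol}. Their normal bundles are ample of degree $2\iota-2=m-1$, hence equal to $\OO(1)^{m-1}$. Their strict transforms in the blow-up $\widetilde X$ of $p$ have trivial normal bundles and are numerically equivalent.

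Suppose that some component of $\MM_{0,2}(X,2)$ has a single point as its general fiber. The strict transforms of its general conics through $p$ form a family $\mathcal C\to S$, with $S$ an affine open subset of the Hilbert scheme. The map $\mathcal C\to\widetilde X$ is \'etale and birational, hence an open immersion. Through a general $q\in\mathcal C$ passes the strict transform $C'$ of another conic, which is not a fiber. Choose a divisor on $S$ whose preimage contains $q$ but not $C'\cap\mathcal C$. The closure of this preimage in $\widetilde X$ has positive degree on $C'$, and it is disjoint from a general fiber of $\mathcal C\to S$. This contradicts numerical equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arith}]
Since $X$ is Fano, $X(K)\neq\emptyset$ by \cite{GHS}. Any $p,q\in X(K)$ lift to $\hX(K)$, and the cone $A_2$ is then defined over $K$. The sum of the weights of its variables exceeds that of its equations by $\delta+2>0$, so Tsen's argument applies. Namely, fix $b\in B$ and $N\gg0$, and let each variable of weight $k$ range over $H^0(B,\OO(kNb))$. We get a homogeneous system over $\CC$ in which the unknowns outnumber the equations by $(\delta+2)N+O(1)$. Hence $A_2$ has a nonzero $K$-point.

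If $z\neq0$, this point gives a morphism $\PP^1_K\to X$ joining $p$ to $q$. If $z=0$, it does not vanish at the node, and it gives a chain of two such morphisms. So $p$ and $q$ are $R$-equivalent. The same holds over every finite extension of $K$. Pushing forward, a closed point of degree $a$ is rationally equivalent to $a\cdot p$.
\end{proof}

\section{The space of 2-pointed cubics}

In this section we assume that $\delta=-1$ and $\iota\geq5$. For $z=(z_1,z_2)\in\Aff^2$, let $C_z\subset\PP^3$ be the curve
\[
T_0T_2=z_1T_1^2,\qquad T_1T_3=z_2T_2^2,\qquad T_0T_3=z_1z_2T_1T_2,
\]
with $L=\OO(1)$ and the marked points $(1,0,0,0)$ and $(0,0,0,1)$. It is a twisted cubic, a line and a conic, or a chain of three lines, with the marked points on the end components. It has a node at $(0,1,0,0)$ when $z_1=0$, and at $(0,0,1,0)$ when $z_2=0$. The monomials $T_a^kT_{a+1}^{e-k}$ form a basis of $H^0(C_z,L^e)$ for every $z$.

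Let $\mathcal A_3\to\Aff^2$ be the family of the schemes $Q(C_z,L)$, and let $A_3$ be its fiber over a general $(\hat p,\hat q)\in\hX^2$. Let $A^\circ\subset A_3$ be the open subset where no node is a base point. Rescaling $T_1$ and $T_2$ defines an action of $\Gm^2$ on $A_3$. The coefficient of a monomial has weight $(a,b)$, where $a$ and $b$ are the exponents of $T_1$ and $T_2$, while $z_1$ and $z_2$ have weights $(2,-1)$ and $(-1,2)$.

\begin{lem}\label{git}
The torus acts on $A^\circ$ with finite stabilizers, and there is a projective geometric quotient $Y=A^\circ/\Gm^2$.
\end{lem}

\begin{proof}
Every coordinate has a weight $(a,b)$ with $a+b>0$. So the GIT quotient for the character $(1,1)$ is projective. It suffices to show that the points of $A^\circ$ are stable and all other points are unstable.

A point of $A^\circ$ has a nonzero coordinate with $a>b$: this is $z_1$ if $z_1\neq0$, and otherwise a coordinate of the value at the node $(0,1,0,0)$. By symmetry it also has one with $a<b$. So $(1,1)$ is interior to the cone spanned by the weights of its nonzero coordinates, and the point is stable.

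Suppose instead that $z_1=0$ and $x$ vanishes at $(0,1,0,0)$. On the first line, $x=T_0\cdot\hat p$. If $z_2=0$, then on the second line $x=T_2\cdot y$ for some $y\in\hX$. If $z_2\neq0$, parametrize the conic by $(T_1,T_2,T_3)=(z_2t^2,t,1)$; the base point at $t=\infty$ forces $\deg_tx_i\leq e_i$. In both cases no basis monomial involving $T_1$ occurs in $x$. All nonzero coordinates then have $a<b$, and the point is unstable. The other node is symmetric.
\end{proof}

\begin{lem}\label{cubicsing}
The scheme $A^\circ$ has the dimension expected from its number of equations, and it has rational singularities.
\end{lem}

\begin{proof}
Call $x\in Q(C,L)$ \emph{good} if $Q(C,L)$ has the expected dimension and a rational singularity at $x$. When $(C,L)$ moves in a family over a smooth base, the schemes $Q(C,L)$ form a flat family near a good point. By \cite{Elk}, goodness is then an open condition, and the total space has rational singularities at good points. Rational singularities pass to the general fiber of a morphism. So it suffices to show that every $x\in A^\circ$ is good.

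We use the following observation. Suppose that $L$ has degree $1$ on a component $C'$ of $C$, that $x|_{C'}\neq0$, and that on all other components $x$ has no base points and is free (possibly constant). Then $x$ is good. Indeed, the restriction $Q(C,L)\to Q(C',L)=Q_1$ is a base change of the product of the evaluation maps of the subcurves attached to $C'$. It is therefore smooth at $x$, of the expected relative dimension, and Theorem \ref{ratsing} applies.

Let $x\in A^\circ$, with domain $C$. If $x$ has no base points, then it is free on the end components, which pass through $p$ or $q$. So either all components are free, or the observation applies to the middle line of a chain of three.

Otherwise, write $x=g\cdot x'$, with $x'$ defining a morphism $f:C\to X$. Since $f$ joins $p$ to $q$, it has degree $2$, and $g$ has a single simple zero $b$. Each nonconstant component of $f$ passes through $p$ or $q$, so all its components are free. Blow up $(b,0)$ in $C\times\Aff^1$, and let $S$ be the strict transform of $\{b\}\times\Aff^1$. Multiply the pullback of $x'$ by the canonical section of $\OO(S)$. This gives a family of quasi-maps whose members over $\Aff^1\setminus0$ are isomorphic to $(C,L,x)$. The member over $0$ is good, by the observation applied to the exceptional curve. By openness, $x$ is good.
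\end{proof}

\begin{thm}\label{cubics}
Assume $\delta=-1$ and $\iota\geq5$. A resolution of any component of $Y$ carries a nonzero holomorphic form of top degree. Consequently $\prp{3}$ fails.
\end{thm}

\begin{proof}
By Lemma \ref{cubicsing}, the dualizing sheaf of $A^\circ$ is generated by the Poincar\'e residue $\Omega$ of the coordinate volume form along the equations. The weight of $\Omega$ is the sum of the weights of the variables minus the sum of those of the equations. In the monomial basis of degree $e$, the exponents of $T_1$ add up to $e^2$, and so do those of $T_2$. The weight of $\Omega$ is therefore
\[
(\delta,\delta)+(2,-1)+(-1,2)=(0,0).
\]
Contract $\Omega$ with the two vector fields generating the action. The result is invariant and horizontal, and it vanishes nowhere on the smooth locus of $A^\circ$. It descends to a rational form $\omega$ of top degree on $Y$, which is nonzero on every component.

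\'Etale locally, $Y$ is the quotient of a slice of the action by a finite group, and $\omega$ pulls back to a regular form on the smooth locus of the slice. A pole of a top form persists under a finite cover, so $\omega$ is regular on the smooth locus of $Y$. Quotients by reductive groups preserve rational singularities \cite{Bou}, so $Y$ has rational singularities. Hence $\omega$ is regular on a resolution. As $Y$ is projective, no component of $Y$ is uniruled.

Finally, the open subset of $Y$ where $z_1z_2\neq0$ and there are no base points maps bijectively to the locus of maps with smooth domain in the fiber of $\MM_{0,2}(X,3)$ over $(p,q)$. Thus a fiber as in $\prp{3}$ would be birational to a component of $Y$. Such a component has dimension $3\iota-m-1>0$, so it is not rationally connected.
\end{proof}

\section{Twisting surfaces and Rational Simple Connectedness}

Assume $\delta\geq-1$. For $X=\PP^m$, the fibers of the evaluation $\Mor_l\to X^2$ at $0$ and $\infty$ are open in projective spaces, and there is nothing to prove. So we also assume $\kappa>0$. Let $M_l\subset\MM_{0,2}(X,l)$ be the closure of the locus of maps with smooth domain. It is irreducible by Theorem \ref{irred}. Its general member is not a multiple cover, by the dimension formula and $\iota\geq3$.

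Let $\Sigma=\PP^1\times\PP^1$, and put $D_1=\PP^1\times\{0\}$, $D_2=\{0\}\times\PP^1$ and $D_0=D_1\cup D_2$. Let $\Mor_{a,b}$ be the space of maps $D_0\to X$ which are free of degrees $a$ and $b$ on $D_1$ and $D_2$. If $\prp{b}$ holds, then $\Mor_{a,b}$ is irreducible, because it is smooth over $\Mor_a$ with irreducible general fiber. The following induction step is due in substance to de Jong and Starr \cite{dJS}.

\begin{lem}\label{glue}
Let $a\geq1$ and $b\geq2$. Assume that $\prp{b}$ holds, that evaluation at the first marked point $M_a\to X$ has rationally connected general fiber, and that a general member of $\Mor_{a,b}$ extends to a Zariski neighborhood of $D_0$ in $\Sigma$. Then $\prp{a+b}$ holds.
\end{lem}

\begin{proof}
Mark a point on $D_1$ and a point on $D_2$. The general stable map obtained in this way from $\Mor_{a,b}$ is unobstructed and has no automorphisms. So these maps are dense in a prime divisor $\Delta\subset M_{a+b}$, along which $M_{a+b}$ is generically smooth. The evaluation factors as $\Delta\dashrightarrow M_a\times X\to X^2$, where the first map is birationally a base change of $M_b\to X^2$ by a dominant map. Both maps have rationally connected general fibers, hence so does $\Delta\to X^2$.

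Resolve the singularities of $M_{a+b}$, and let $Z$ be the general fiber of the resolution over $X^2$. By Stein factorization $Z$ is connected, since the general fiber of $\Delta$ is irreducible. The strict transform of $\Delta$ cuts out a rationally connected prime divisor $\Delta_Z\subset Z$.

Extend a general member of $\Delta_Z$ to a neighborhood of $D_0$. The curves of type $(1,1)$ through the two marked points form a pencil, which contains $D_0$ and has smooth general member. It defines a rational curve in $Z$ through the given point, not contained in $\Delta_Z$. These curves sweep out a subvariety strictly containing $\Delta_Z$, hence a dense subset of $Z$. A very general fiber of the MRC fibration of $Z$ contains every rational curve that meets it \cite[IV.5]{Kol}, so it meets $\Delta_Z$. The base of the fibration is thus dominated by $\Delta_Z$, and is rationally connected. Since it is not uniruled, it is a point.
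\end{proof}

\subsection{The case of nonnegative second Chern character}

\begin{prop}\label{twist}
If $\delta\geq0$, there is a morphism $\phi:\Sigma\to X$ which restricts to free lines on $D_1$ and $D_2$ and satisfies $H^1(\Sigma,\phi^*T_X(-1,-1))=0$.
\end{prop}

\begin{proof}
For general $(p,q)$, the smooth weighted complete intersection $Y_{p,q}$ has positive dimension and index at least $2$. By Lemma \ref{lines} it is covered by lines. A general member of a covering family is transverse to the smooth divisor $z=0$. Along such a line, each coordinate of weight $k$ becomes a binary form of degree $k$ in $s,t$, and $z(s,t)$ has distinct roots. In each $x_i$, replace the product of $T_1^k$ and its coefficient by the corresponding binary form. We obtain a morphism to $X$ from the smooth quadric $T_0T_2=z(s,t)$ in $\PP^3$. Its restrictions to the planes containing $s=t=0$ are the conics parametrized by the line.

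Fix a smooth curve $D\subset\Sigma$ of type $(1,1)$, meeting $D_1$ and $D_2$ at distinct points $p_1$ and $p_2$. We have shown that a general map $D\to X$ of degree $2$ extends to a map $\Sigma\to X$ of bidegree $(1,1)$. By generic smoothness, we may choose such an extension $\phi$ so that $(\phi(p_1),\phi(p_2))$ is general and $H^0(\Sigma,E)\to H^0(D,E|_D)$ is surjective, where $E=\phi^*T_X$.

Blow up $p_1$ and $p_2$, with exceptional curves $S_1$ and $S_2$, and let $\psi:\widetilde\Sigma\to\PP^1$ be given by the pencil of $(1,1)$-curves through these points. Proposition \ref{conics} applies to every member of the pencil, including $D_0$. So $R^1\psi_*E(-S_1-S_2)=0$, and $\mathcal V=\psi_*E(-S_1-S_2)$ is a vector bundle whose fiber at $[D]$ is $H^0(D,E(-p_1-p_2))$. This fiber is spanned by global sections, so $\mathcal V$ has no negative summand. Since $\OO(-S_1-S_2)\otimes\psi^*\OO(-1)$ is the pullback of $\OO_\Sigma(-1,-1)$, we get
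\[
H^1(\Sigma,E(-1,-1))=H^1(\PP^1,\mathcal V(-1))=0.\qedhere
\]
\end{proof}

\begin{prop}\label{positive}
If $\delta\geq0$, then $X$ is rationally simply connected.
\end{prop}

\begin{proof}
Let $\mu:\PP^1\to\PP^1$ be $t\mapsto t^b$, and let $\phi_b=\phi\circ(\mathrm{id}\times\mu)$. Since $\mu_*\OO(-1)=\OO(-1)^b$, we have $H^1(\Sigma,\phi_b^*T_X(-D_0))=0$. So restriction of morphisms from $\Sigma$ to $D_0$ is smooth at $\phi_b$, and its image contains a nonempty open subset of $\Mor_{1,b}$. The general fiber of $M_1\to X$ is a $\PP^1$-bundle over $\mathcal F_p$. This variety is connected and Fano, because $\iota\geq3$ and $r\geq2$. Starting from Proposition \ref{degtwo}, Lemma \ref{glue} with $a=1$ now gives $\prp{l}$ for all $l\geq2$.
\end{proof}

\subsection{The intersection of two quadrics}
Let $X\subset\PP^6$ be a smooth intersection of two quadrics, so that $\delta=-1$, $\iota=3$ and $\dim\Mor_l=3l+4$. Evaluation fibers on del Pezzo manifolds, including this one, are studied in \cite{Kri}.

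We write $G(\cdot,\cdot)$ for the bilinear form of a quadratic form $G$. For a nondegenerate $G$ in the pencil defining $X$, let
\[
\EE_G=\OO_X(-1)^\perp/\OO_X(-1).
\]
This is a bundle of rank $5$ with a nondegenerate quadratic form. It is a hyperbolic reduction, a construction used in \cite{JS} to study linear spaces on intersections of two quadrics. If $G'$ is another member of the pencil, then $G'(x,\cdot)$ defines a surjection $\EE_G\to\OO_X(1)$, because $X$ is smooth. As for a single quadric \cite{FGP}, the parity of the degree matters.

\begin{prop}\label{even}
Property $\prp{l}$ holds for all even $l\geq2$.
\end{prop}

\begin{proof}
We know $\prp{2}$. Assume $\prp{b}$ with $b$ even. By Lemma \ref{glue}, it suffices to extend a general $(f_1,f_2)\in\Mor_{2,b}$ to a neighborhood of $D_0$.

The plane of a general conic is not contained in $X$. If $G$ does not contain this plane, then $G$ is nondegenerate on it, and the orthogonal decomposition of $\CC^7$ shows that $\EE_G$ is trivial on the conic. It is then trivial on covers of the conic. By Theorem \ref{irred}, $f^*\EE_G$ is trivial for a general pair $(f,G)$ with $f\in\Mor_b$.

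Fix a general $f_2$, and let $x_0=f_2(0)$. The plane $\Pi$ of a general conic $f_1$ through $x_0$ lies on a unique quadric $G$ of the pencil. It is determined by $G(x_0,p)=0$, where $p$ is another point of the conic. As $p$ is general in $X$, the quadric $G$ is general. The pairs consisting of a nondegenerate $G$ and a plane on it through $x_0$ form an irreducible variety, in which those coming from conics are dense. So $f_2^*\EE_G=\OO^5$, and $\Pi$ corresponds to a general isotropic subspace of dimension $2$ in $\CC^5$.

This subspace defines an isotropic subbundle $\mathcal P\subset\OO_{\PP^1}^7$ of rank $3$, which contains $f_2^*\OO_X(-1)=\OO(-b)$ with quotient $\OO^2$. The map $\OO^2\to\OO(b)$ given by $G'$ is surjective. Indeed, for each $t\in\PP^1$, the isotropic subspaces killed by $G'(f_2(t),\cdot)$ form a curve in the threefold of all isotropic subspaces of dimension $2$.

The equation $G'=0$ defines a conic bundle $S\subset\PP(\mathcal P)$, which maps to $X$. Its fiber over $0$ is the conic $f_1$, and $f_2$ is a section. By the surjectivity just proved, $S$ is smooth along the section, whose normal bundle is $\ker(\OO(b)^2\to\OO(2b))=\OO$. On a resolution of the rational surface $S$, the fiber and the section are thus smooth rational curves of self-intersection $0$, meeting once. They move in base point free pencils, which define a birational morphism to $\Sigma$. This morphism takes their union to $D_0$ and is an isomorphism over a neighborhood of $D_0$. Its inverse gives the extension.
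\end{proof}

\begin{prop}\label{odd}
Property $\prp{l}$ holds for all odd $l\geq3$.
\end{prop}

\begin{proof}
Fix a nondegenerate $G$, and write $\EE=\EE_G$. Let $I\to X$ be the bundle of quadric threefolds of isotropic directions in $\EE$. A point of $I$ is a point $y\in X$ together with a line through $y$ on the quadric $G$. If the line is not contained in $X$, it meets $X$ in a residual point $x$. This identifies $I$ birationally with $\{(y,x)\in X^2:G(y,x)=0\}$. By symmetry, the residual point map $I\dashrightarrow X$ has rational general fiber.

Call a map $y:\PP^1\to X$ \emph{balanced} if $y^*\EE\simeq\OO(1)\oplus\OO^3\oplus\OO(-1)$. Lines are balanced. Suppose that a general $y\in\Mor_b$ is balanced. We claim that a general member of $\Mor_{b+2}$ is balanced, and that there is a birational map
\begin{equation}\label{link}
\Mor_b\times_{X^2}I^2\dashrightarrow\Mor_{b+2}
\end{equation}
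under which evaluation at $0$ and $\infty$ corresponds to taking the two residual points.

Choose the splitting of $y^*\EE$ so that its quadratic form is $(\xi,w,\zeta)\mapsto2\xi\zeta+\langle w,w\rangle$. The isotropic line subbundles $N$ complementary to $\OO(1)^\perp$ are the copies of $\OO(-1)$ spanned by $(-\frac12\langle w,w\rangle,w,1)$, with $w\in V_1^3$. They satisfy $N^\perp/N\simeq\OO^3$. Such an $N$ is determined by its fibers at $0$ and $\infty$, and these can be prescribed generally. So the source of \eqref{link} is birational to the irreducible variety of pairs $(y,N)$, which has dimension $3b+10$.

Let $\Lambda\subset\OO^7$ be the preimage of $N$. It is isotropic of rank $2$ and degree $-b-1$. For general $(y,N)$, none of the lines $\PP(\Lambda_t)$ lies in $X$. Indeed, the lines of $X$ form a proper closed subset of the fiber of $I$ over $y(t)$ for every $t$, and by Lemma \ref{lines} this subset has codimension $2$ for all but finitely many $t$. For a local lift $v$ of a section of $N$, the residual point is
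\[
x=G'(v)\,y-2G'(y,v)\,v.
\]
This expression does not depend on the lift, and it defines a subbundle $\OO(-b)\otimes N^2\subset\Lambda$. Hence $x\in\Mor_{b+2}$.

The bundle $x^*\EE$ has a filtration with successive pieces
\[
\Lambda/\OO(-b-2)\simeq\OO(1),\qquad\Lambda^\perp/\Lambda\simeq\OO^3,\qquad\OO(-1).
\]
The filtration splits, so $x$ is balanced. Moreover $x^*\EE$ has a unique subbundle $\OO(1)$. So $x$ determines $\Lambda$, then $y$ as the residual curve, and then $N$. Thus \eqref{link} is generically injective. Its target is irreducible of dimension $3b+10$, so it is birational. This proves the claim, and by induction we have \eqref{link} for all odd $b$.

Take $b=1$. The source of \eqref{link} is birational to the variety of triples $(y,p,q)$, with $y$ a parametrized line and $G(y(0),p)=G(y(\infty),q)=0$. Let $F(X)$ be the variety of lines on $X$. For a general line and general $p,q$, these equations determine $y(0)$ and $y(\infty)$. So $\Mor_3$ dominates $F(X)\times X^2$, compatibly with evaluation, and the general fiber is $\Gm$. Now $F(X)$ is irreducible of dimension $4$ by Theorem \ref{irred}. It is smooth, since a singular point would give a set $W$ in Proposition \ref{nonfree} with $\dim W-\dim\ev_0(W)\geq2$ and $h\geq2$, whereas $\sigma+1=3$. By adjunction in the Grassmannian, $-K_{F(X)}$ is $7-3-3=1$ times the Pl\"ucker class. Hence $F(X)$ is rationally connected, and $\prp{3}$ holds.

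If $b\geq3$ is odd and $\prp{b}$ holds, then both maps in
\[
\Mor_b\times_{X^2}I^2\to I^2\dashrightarrow X^2
\]
are dominant with rationally connected general fibers. By \eqref{link}, $\prp{b+2}$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). Assume (2). Then $\delta\geq-1$ by Proposition \ref{degtwo}. If $\delta=-1$, then Theorem \ref{cubics} excludes $\iota\geq5$, so $X$ is an intersection of two quadrics in $\PP^6$ by Lemma \ref{num}(4). This proves (3). Finally, (3) implies (1) by Propositions \ref{positive}, \ref{even} and \ref{odd}.
\end{proof}

\end{document}
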